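# Variational principles for the spectral radius of all weighted contractive endomorphisms of C(X,D)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśniewski and Lebedev gave two variational principles for the spectral radius of a weighted contractive endomorphism $a\alpha$ of $C(X,D)$. Both assume that $\alpha$ generates a partial dynamical system on $X$. We remove this assumption from both, for every compact Hausdorff space $X$ and every unital Banach algebra $D$. The first principle becomes a maximum over ergodic measures on the path space of $X$. The second becomes a one-step formula on a compact space of seminorms, which also corrects the original formula in infinite dimensions. For $D=\mathcal B(\ell^p)$, bounded branching and compact weights, the new measure exponent equals a Lyapunov exponent plus $(1-1/p)$ times an entropy.

## 1. Introduction

Throughout, $X$ is a nonempty compact Hausdorff space, $D$ is a complex Banach algebra with a unit of norm one, and $A=C(X,D)$. We regard $C(X)$ as a central subalgebra of $A$. We fix $a\in A$ and an endomorphism $\alpha$ of $A$ with $\|\alpha\|\le1$, not necessarily unital. Put
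$$Lb=a\alpha(b),\qquad a_n=a\,\alpha(a)\cdots\alpha^{n-1}(a).$$
Since $L^nb=a_n\alpha^n(b)=(L^n1)\alpha^n(b)$, we have $\|L^n\|=\|L^n1\|$. The spectral radius $r(L)$ is also that of every abstract weighted shift $aT$ associated with $\alpha$ [KL, §2].

Measures are Radon probability measures. We use $\ln0=\max\emptyset=-\infty$.

### Previous results

Kitover [Ki] and Lebedev [Le] computed $r(L)$ for commutative weights. Latushkin and Stepin [LS] treated weights with values in the compact operators on Hilbert space. Kwaśniewski and Lebedev [KL] allow any $D$, under the hypothesis
$$\alpha(C(X))\subseteq C(X)\,\alpha(1).\tag{H}$$
By [KL, Proposition 1.3], (H) means that $\alpha(b)(x)=\alpha_x(b(\varphi x))$ on a clopen set $\Delta$ and $\alpha(b)(x)=0$ elsewhere. Here $\varphi:\Delta\to X$ is continuous and the $\alpha_x$ are endomorphisms of $D$. Under (H) they state two principles.

* The number $\ln r(L)$ is the largest Lyapunov exponent of a $\varphi$-ergodic measure, and it is attained in a single dual direction (Theorems 5.11 and 5.15).
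* For $D=\mathcal B(F)$ and inner isometric $\alpha_x$, it is the largest integral of a one-step expansion rate over ergodic measures on $X\times\mathbb P(F^*)$ (Theorem 5.10).

The maximum over Lyapunov exponents also follows from the subadditive variational principle of Schreiber, Sturman–Stark and Morris; see [Mo, Appendix]. The second principle is false in general when $\dim F=\infty$ (Example 2 below).

Related formulas with an entropy term are known for weighted shifts over topological Markov chains [LS], for scalar transfer operators [ABL, BK, BL], and for subadditive potentials [CFH]. These all start from a given map of the base.

Hypothesis (H) can fail already for $*$-endomorphisms of $C(X,\mathcal B(H))$ with $|X|=2$ [KL, Example 1.5]. To my knowledge, no variational principle was known for general $\alpha$.

### The ergodic principle

Let $Y=X^{\{0,1,2,\dots\}}$, with left shift $\sigma$. Write $\mathrm{Inv}$ and $\mathrm{Erg}$ for its invariant and ergodic measures, and $\mu_0$ for the law of $y_0$ under $\mu$. Let $\mathcal C_n=C(X^{n+1})$ be the algebra of continuous functions of $y_0,\dots,y_n$. We show in Lemma 1 that
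$$\pi_n(f_0\otimes\cdots\otimes f_n)=f_0\,\alpha(f_1)\cdots\alpha^n(f_n)$$
extends to a contractive homomorphism $\mathcal C_n\to A$. Set
$$\rho_n(f)=\|a_n\pi_n(f)\|.$$
This is the norm of $L^n$ after its paths have been weighted by $f$. In particular $\rho_n(1)=\|L^n\|$. For $\mu\in\mathrm{Inv}$ define
$$\Lambda_n(\mu)=\inf_{g\in\mathcal C_n\text{ real}}\Big(\ln\rho_n(e^g)-\int g\,d\mu\Big),\qquad \lambda(\mu)=\inf_{n\geq1}\frac{\Lambda_n(\mu)}n.\tag{1}$$

**Theorem A.** *For every contractive endomorphism $\alpha$ and every $a\in A$ the following hold.*

1. *The function $\lambda$ is affine and upper semicontinuous, and*
$$\ln r(a\alpha)=\max_{\mu\in\mathrm{Erg}}\lambda(\mu).$$
2. *For $\mu\in\mathrm{Erg}$, $\lambda(\mu)$ is the growth rate of $L^n$ on $\mu$-typical paths: for every $\delta\in(0,1)$,*
$$\lambda(\mu)=\lim_n\frac1n\ln\inf\Big\{\rho_n(f):f\in\mathcal C_n,\ 0\le f\le1,\ \int f\,d\mu\ge\delta\Big\}.\tag{2}$$
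3. *If $\mu\in\mathrm{Erg}$ attains the maximum, then for $\mu_0$-almost every $x$ there is a unit vector $v\in D^*$ with*
$$r(a\alpha)=\lim_n|v((L^n1)(x))|^{1/n}=\lim_n\|L^{*n}(\delta_x\otimes v)\|^{1/n}.$$
4. *Under (H), $\lambda(\mu)=-\infty$ unless $\mu$ is carried by $\varphi$-orbits. If it is, $\lambda(\mu)$ is the Lyapunov exponent of $\mu_0$ used in [KL].*

Thus the first principle of [KL] is the special case (H).

### The linear extension principle

A *right seminorm* on a Banach algebra is a seminorm $s$ with $s(bc)\le s(b)\|c\|$. Let $\mathcal N(D)$ be the set of right seminorms $\omega$ on $D$ with $\omega(1)=1$. They are dominated by the norm, so $\mathcal N(D)$ is compact under pointwise convergence.

Put $Z=X\times\mathcal N(D)$. For $z=(x,\omega)$ and $b\in A$, write $z(b)=\omega(b(x))$. The functions $z\mapsto z(b)$ are continuous and separate points, so they generate the topology of $Z$. For a measure $m$ on $Z$, let $m_0$ be its projection to $X$, and put
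$$I(m)=\inf\Big\{\int\ln\frac{z(Lb)}{z(b)}\,dm(z):\ b\in A,\ \int\ln z(b)\,dm(z)>-\infty\Big\}.$$

**Theorem B.** *For every contractive endomorphism $\alpha$ and every $a\in A$ the following hold.*

1. *$\ln r(a\alpha)=\max_m I(m)$, over all measures on $Z$.*
2. *For every measure $\nu$ on $X$,*
$$\max\{I(m):m_0=\nu\}=\max\{\lambda(\mu):\mu\in\mathrm{Inv},\ \mu_0=\nu\}.$$
3. *Assume (H) and put $\tilde a(z)=z(L1)$. The map*
$$\tilde\varphi(x,\omega)=\Big(\varphi x,\ \frac{\omega(a(x)\alpha_x(\cdot))}{\tilde a(x,\omega)}\Big)$$
*is continuous on $\{\tilde a>0\}$, and $\ln r(a\alpha)=\max\int\ln\tilde a\,dm$ over $\tilde\varphi$-ergodic $m$. The Lyapunov exponent of each $\varphi$-invariant $\nu$ is the maximum of this integral over $\tilde\varphi$-invariant $m$ with $m_0=\nu$.*

### Evaluation of the exponent

Let $\Gamma(x)$ be the common zero set of the closed ideal $\{f\in C(X):\alpha(f)(x)=0\}$. Under (H), $|\Gamma(x)|\le1$. We say that $\alpha$ has *bounded branching* if $\sup_x|\Gamma(x)|<\infty$. This is automatic for finite $X$. In this case (see §6)
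$$(Lb)(x)=\sum_{x'\in\Gamma(x)}L_{xx'}\,b(x')\qquad\text{with }L_{xx'}\in\mathcal B(D).$$
A *path* is a sequence with $y_{j+1}\in\Gamma(y_j)$ for all $j$. For $\mu\in\mathrm{Inv}$ carried by paths, define its Lyapunov exponent and conditional entropy by the subadditive limits
$$\chi(\mu)=\lim_n\frac1n\int\ln\|L_{y_0y_1}\cdots L_{y_{n-1}y_n}\|\,d\mu,\qquad h(\mu)=\lim_n\frac1nH_\mu(y_1,\dots,y_n\mid y_0).$$
For finite $X$, $h$ is the Kolmogorov–Sinai entropy.

**Theorem C.** *Let $X$ be metrizable and let $\alpha$ have bounded branching. Then $\lambda(\mu)=-\infty$ unless $\mu$ is carried by paths. If it is, then $\chi(\mu)\le\lambda(\mu)\le\chi(\mu)+h(\mu)$.*

*Suppose also that $D=\mathcal B(\ell^p)$, $1<p<\infty$, and that every $a(x)$ is compact. Then $\lambda(\mu)=\chi(\mu)+(1-1/p)h(\mu)$, and hence*
$$\ln r(a\alpha)=\max\big\{\chi(\mu)+(1-1/p)\,h(\mu):\ \mu\in\mathrm{Erg}\text{ carried by paths}\big\}.$$

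Section 7 shows that compactness is needed in Theorem C, and that contractivity cannot be dropped even under (H).

**Sources of the methods.** Definition (1) follows the Legendre-duality viewpoint of [ABL]. Formula (2) is modelled on Katok's entropy formula, and $I$ on the Donsker–Varadhan functional. Section 3 adapts Misiurewicz's proof of the variational principle and the Katznelson–Weiss stopping argument. Its pointwise statement is analogous to the Algoet–Cover theorem on log-optimal portfolios. The use of seminorms is in the spirit of the horofunction method of Karlsson and Ledrappier.

## 2. The path seminorms

**Lemma 1.** *The map $\pi_n$ extends to a contractive homomorphism $\mathcal C_n\to A$, and*
$$\pi_n(f)(x)=\alpha\big(\pi_{n-1}(f(x,\cdot))\big)(x).\tag{3}$$
*The seminorms $\rho_n$ have the following properties.*

* **(S1)** *If $|f|\le|g|$, then $\rho_n(f)\le\rho_n(g)$.*
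* **(S2)** *If $f\in\mathcal C_n$ and $g\in\mathcal C_k$, then $f\cdot(g\circ\sigma^n)\in\mathcal C_{n+k}$ and $\rho_{n+k}(f\cdot(g\circ\sigma^n))\le\rho_n(f)\rho_k(g)$.*

*Proof.* Multilinearity defines $\pi_n$ on the algebraic tensor product, which is dense in $\mathcal C_n$. Identity (3) holds on elementary tensors, hence on their span. It gives
$$\|\pi_n(f)(x)\|\le\|\pi_{n-1}(f(x,\cdot))\|.$$
Since $A$ carries the supremum norm, induction yields $\|\pi_n(f)\|\le\|f\|_\infty$. So $\pi_n$ and (3) extend to $\mathcal C_n$.

As $C(X)$ is central, $\alpha^j(C(X))$ commutes with $\alpha^j(A)$, which contains $\alpha^l(A)$ for $l\ge j$. Hence $\pi_n$ is multiplicative and its range commutes with $\alpha^n(A)$. Checking on elementary tensors, we get
$$a_{n+k}\,\pi_{n+k}(f\cdot(g\circ\sigma^n))=a_n\pi_n(f)\,\alpha^n(a_k\pi_k(g)).$$
This proves (S2).

Multiplicativity also gives $\rho_n(gu)\le\rho_n(g)\|u\|_\infty$. If $|f|\le|g|$, put $u_\varepsilon=f\bar g/(|g|^2+\varepsilon)$. Then $\|u_\varepsilon\|_\infty\le1$ and $\|f-gu_\varepsilon\|_\infty\le\sqrt\varepsilon$. Letting $\varepsilon\to0$ proves (S1). ∎

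For $\psi\in C(X)$ we have $\pi_n(\psi(y_0)f)=\psi\,\pi_n(f)$. Consequently, for $f\in\mathcal C_n$ and $\varepsilon>0$,
$$\rho_n\Big(y\mapsto\frac{f(y)}{\|(a_n\pi_n(f))(y_0)\|+\varepsilon}\Big)\le1.\tag{4}$$

## 3. An ergodic theorem for submultiplicative seminorms

In this section $\sigma$ is any continuous self-map of a nonempty compact Hausdorff space $Y$. For $n\geq1$, let $\mathcal C_n\subseteq C(Y)$ be a $C^*$-subalgebra containing $1$, and let $\rho_n$ be a seminorm on it. Assume (S1) and (S2). Define $\lambda$ by (1), and put
$$\mathcal P=\lim_n\tfrac1n\ln\rho_n(1)=\inf_n\tfrac1n\ln\rho_n(1).$$

**Theorem 2.**

(a) *The function $\lambda$ is affine and upper semicontinuous, and $\mathcal P=\max_{\mathrm{Erg}}\lambda$.*

(b) *Let $\mu$ be ergodic. If $0\le f_n\in\mathcal C_n$ and $\rho_n(f_n)\le1$, then*
$$\limsup_n\tfrac1n\ln f_n\le-\lambda(\mu)\quad\mu\text{-a.e.}$$
*For some such sequence, $\frac1n\ln f_n\to-\lambda(\mu)$ almost everywhere.*

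(c) *Formula (2) holds for ergodic $\mu$.*

*Proof.* Dividing $\rho_n$ by the $n$-th power of a constant, we may assume $\rho_1(1)\le1$. Then $\lambda\le0$. The sets
$$K_n=\{f\in\mathcal C_n:f\ge0,\ \rho_n(f)\le1\}$$
are convex, contain $0$ and $1$, and satisfy $K_n\cdot(K_k\circ\sigma^n)\subseteq K_{n+k}$. By homogeneity,
$$-\Lambda_n(\mu)=\sup\Big\{\int\ln f\,d\mu:\ f\in K_n,\ f>0\Big\}.\tag{5}$$
For invariant $\mu$ the sequence $\Lambda_n(\mu)$ is subadditive, so $\lambda(\mu)=\lim\Lambda_n(\mu)/n$.

We shall use the following fact. If $g\in\mathcal C_n$ is real and $e^g\in K_n$, then
$$F_N(g):=\exp\Big(\frac1n\sum_{j=0}^{N-n}g\circ\sigma^j\Big)\in K_N,\tag{6}$$
with an empty sum read as zero. Indeed, the product of the factors $e^{g\circ\sigma^j}$ over one residue class of $j$ modulo $n$ lies in $K_N$. The function $F_N(g)$ is the geometric mean of these $n$ products, so it is at most their arithmetic mean.

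**(a)** The function $\lambda$ is an infimum of continuous affine functions, so it is concave and upper semicontinuous. If $f_1,f_2\in K_n$, then $(f_1+f_2)/2$ lies in $K_n$ and dominates each $f_i/2$. Hence (5) gives
$$\Lambda_n(t\mu+(1-t)\mu')\le t\Lambda_n(\mu)+(1-t)\Lambda_n(\mu')+\ln2.$$
Thus $\lambda$ is affine.

Taking $g=0$ in (1) shows $\lambda\le\mathcal P$. For the converse we may assume $\mathcal P>-\infty$. By Hahn–Banach there is a functional $\nu_N$ on $\mathcal C_N$ with
$$\nu_N(1)=1,\qquad|\nu_N(f)|\le\rho_N(f)/\rho_N(1)\le\|f\|_\infty.$$
It extends to a probability measure on $Y$. Any cluster point $\mu$ of $\frac1N\sum_{j<N}\sigma^j_*\nu_N$ is invariant. If $e^g\in K_n$, then Jensen's inequality and (6) give
$$\frac1n\sum_{j=0}^{N-n}\int g\circ\sigma^j\,d\nu_N\le\ln\int F_N(g)\,d\nu_N\le-\ln\rho_N(1)\le-N\mathcal P.$$
Hence $\int g\,d\mu\le-n\mathcal P$, and $\lambda(\mu)\ge\mathcal P$ by (5).

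The maximizers of $\lambda$ therefore form a nonempty closed face of $\mathrm{Inv}$. An extreme point of this face is ergodic.

**(b)** Let $c>0$, and suppose that $E=\{\limsup\frac1n\ln f_n>c\}$ has positive measure. Since $\lambda\le0$, the first claim follows once we show $\lambda(\mu)\le-c$.

Replace $f_n$ by $\frac1n\sum_{j<n}f_{n-j}\circ\sigma^j\in K_n$. The new upper limit exceeds $c$ on $\bigcup_j\sigma^{-j}E$, which has full measure. We may also take $f_1=1$. Define
$$t_n=\frac1{n(n+1)},\qquad u_0=1,\qquad u_N=\sum_{n=1}^Nt_nf_n\cdot(u_{N-n}\circ\sigma^n).$$
Since $\sum t_n=1$, induction gives $u_N\in K_N$ and $u_N\ge2^{-N}$. The sets
$$B_M=\{y:\ t_nf_n(y)<e^{cn}\text{ for all }n\le M\}$$
satisfy $\mu(B_M)\to0$. We claim that
$$\ln u_N(y)\ge cN-(c+\ln2)\Big(M+\sum_{j<N}1_{B_M}(\sigma^jy)\Big).\tag{7}$$

For $N\le M$ this follows from $u_N\ge2^{-N}$. Let $N>M$. If $y\in B_M$, use $u_N(y)\ge\frac12u_{N-1}(\sigma y)$. Otherwise $u_N(y)\ge e^{cn}u_{N-n}(\sigma^ny)$ for some $n\le M$. In both cases (7) follows by induction.

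Integrate (7), apply (5), divide by $N$ and let $N\to\infty$. We obtain $\lambda(\mu)\le-c+(c+\ln2)\mu(B_M)$. Letting $M\to\infty$ proves the first claim.

For the second, choose $e^{g_k}\in K_{n_k}$ with $\frac1{n_k}\int g_k\,d\mu\to-\lambda(\mu)$, and put $f_N=\frac1N\sum_{k=1}^NF_N(g_k)\in K_N$. By Birkhoff's theorem, almost everywhere and for every $k$,
$$\liminf_N\tfrac1N\ln f_N\ge\tfrac1{n_k}\int g_k\,d\mu.$$
Together with the first claim, this gives the limit.

**(c)** Let $\beta_n$ be the infimum in (2). Take $c>\lambda(\mu)$ and the sequence $f_n$ just constructed. Then $\min(1,e^{cn}f_n)\to1$ almost everywhere, so $\beta_n\le e^{cn}$ for large $n$.

Conversely, let $c\in\mathbb R$ and suppose $\beta_n<e^{cn}$ for infinitely many $n$. Choose witnesses $f_n'$ for these $n$, and put $f_n'=0$ for the others. By the reverse Fatou lemma, $\limsup f_n'>0$ on a set of positive measure. Applying (b) to $e^{-cn}f_n'$ gives $c\ge\lambda(\mu)$. ∎

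**Lemma 3.** *Suppose $\rho_n(f)=\sup_Yw_n|f|$, where $w_n\ge0$ is a pointwise infimum of functions in $\mathcal C_n$. Then $\Lambda_n(\mu)=\int\ln w_n\,d\mu$.*

*Proof.* By (5), $\Lambda_n(\mu)$ is the infimum of $\int\ln u\,d\mu$ over the strictly positive $u\in\mathcal C_n$ with $u\ge w_n$. These functions form a downward directed family with infimum $w_n$. Integration against a Radon measure commutes with such infima. ∎

## 4. Proof of Theorem A

Parts 1 and 2 follow from Lemma 1, Theorem 2 and $\rho_n(1)=\|L^n\|$.

**Part 3.** The case $r(L)=0$ is trivial, so assume $r(L)>0$. By (4), Theorem 2(b) applies to
$$f_n(y)=\big(\|(L^n1)(y_0)\|+e^{-n^2}\big)^{-1}.$$
Hence, for $\mu_0$-almost every $x$, the elements $d_n=(L^n1)(x)$ satisfy $\liminf\|d_n\|^{1/n}\ge r(L)$.

Fix such an $x$ and choose unit vectors $v_n\in D^*$ with $v_n(d_n)=\|d_n\|$. We use a standard random-series argument. Let $\zeta_k$ be independent and uniform on the unit disc, and put $v=\sum_kk^{-2}\zeta_kv_k$. Conditionally on all $\zeta_k$ with $k\ne n$, the number $v(d_n)$ is uniform on a disc of radius $n^{-2}\|d_n\|$. So the event $|v(d_n)|<n^{-3}\|d_n\|$ has probability at most $n^{-2}$.

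By Borel–Cantelli, some $v$ satisfies $|v(d_n)|\ge n^{-3}\|d_n\|$ for all large $n$. Normalize it. The claim now follows from
$$|v(d_n)|\le\|L^{*n}(\delta_x\otimes v)\|\le\|L^n\|.$$

**Part 4.** Under (H),
$$(a_n\pi_n(f))(x)=f(x,\varphi x,\dots,\varphi^nx)\,(L^n1)(x)$$
on the domain of $\varphi^n$, and the left side vanishes elsewhere. Let $w_n(y)=\|(L^n1)(y_0)\|$ if $(y_0,\dots,y_n)$ is an orbit segment, and $w_n(y)=0$ otherwise. This function is upper semicontinuous on $X^{n+1}$, so Lemma 3 applies.

Thus $\lambda(\mu)=-\infty$ unless $\mu$ is carried by orbits. Such measures correspond, through $\mu\mapsto\mu_0$, to the $\varphi$-invariant measures, and for them
$$\lambda(\mu)=\lim_n\frac1n\int\ln\|(L^n1)(x)\|\,d\mu_0.$$
The $n$-step cocycle in [KL, Theorem 5.15] has norm $\|\alpha(a_n)(x)\|$. It has the same exponent, because
$$\|(L^{n+1}1)(x)\|\le\|a\|\,\|\alpha(a_n)(x)\|,\qquad\|\alpha(a_n)(x)\|\le\|a\|\,\|(L^{n-1}1)(\varphi x)\|.\qquad∎$$

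## 5. Proof of Theorem B

For $z\in Z$, the map $z\circ L$ is a right seminorm on $A$, because $L(bc)=(Lb)\alpha(c)$. Without (H) it need not be a multiple of a point of $Z$. The next lemma overcomes this.

**Lemma 4.** *Let $b,c_1,\dots,c_k\in A$. If $z(b)\le\sum_iz(c_i)$ for all $z\in Z$, then $s(b)\le\sum_is(c_i)$ for every right seminorm $s$ on $A$.*

*Proof.* For a unit vector $v\in D^*$, the formula $\omega(d)=\sup_{\|e\|\le1}|v(de)|$ defines an element of $\mathcal N(D)$. Hence, for every $x$,
$$|v(b(x))|\le\sum_i\sup_{\|e\|\le1}|v(c_i(x)e)|.$$
By Hahn–Banach, $b(x)$ lies in the closure of the absolutely convex set $\{\sum_ic_i(x)e_i:e_i\in D,\ \|e_i\|\le1\}$.

Given $\varepsilon>0$, a partition of unity now yields $e_i\in A$ with $\|e_i\|\le1$ and $\|b-\sum_ic_ie_i\|\le\varepsilon$. Therefore $s(b)\le\sum_is(c_i)+\varepsilon s(1)$. ∎

**Part 1.** If $I(m)>-\infty$, induction starting from $b=1$ gives
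$$nI(m)\le\int\ln z(L^n1)\,dm\le\ln\|L^n\|.$$
So $I\le\ln r(L)$.

For the converse, put
$$G_b(z)=\ln\frac{z(Lb)+z(L1)}{z(b)+1},\qquad J(m)=\inf_{b\in A}\int G_b\,dm.$$
Each $G_b:Z\to[-\infty,\infty)$ is continuous. Hence $J$ is concave and upper semicontinuous, and it attains its maximum. Replacing $b$ by $b/\varepsilon$ and letting $\varepsilon\downarrow0$ gives $J\le I$, by monotone convergence in the numerator and denominator. It remains to show that $\max J<c$ implies $\ln r(L)\le c$.

The open sets $\{m:\int\max(G_b,-T)\,dm<c\}$, for $b\in A$ and $T>0$, cover the compact set of all measures. Take a finite subcover, indexed by $(b_i,T_i)$, $i\le k$. The vectors of the $k$ corresponding integrals form a compact convex set disjoint from $[c,\infty)^k$. Separating the two sets and testing on Dirac measures gives a probability vector $(t_i)$ with $\sum_it_iG_{b_i}\le c$ on $Z$. Discard the indices with $t_i=0$.

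For a right seminorm $s$ on $A$, put $U(s)=\prod_i(s(b_i)+s(1))^{t_i}$. We have shown that
$$U(z\circ L)\le e^cU(z)\qquad(z\in Z).$$
By the arithmetic–geometric mean inequality,
$$U(s)=\inf\Big\{\sum_it_i\gamma_i\,(s(b_i)+s(1)):\ \gamma_i>0,\ \prod_i\gamma_i^{t_i}=1\Big\}.$$
Lemma 4 therefore shows that if $z(b)\le U(z)$ on $Z$, then $s(b)\le U(s)$ for every right seminorm $s$. Taking $s=z\circ L$ gives $z(Lb)\le e^cU(z)$.

So $L$ has norm at most $e^c$ for the norm $b\mapsto\sup_Zz(b)/U(z)$. This norm is equivalent to the original one, since $U$ is bounded on $Z$, $U\ge1$ there, and $\sup_Zz(b)=\|b\|$. Hence $r(L)\le e^c$. We conclude that $\max J=\max I=\ln r(L)$.

**Part 2.** For real $\psi\in C(X)$ put $R(\psi)=\ln r(e^\psi a\alpha)$, and let
$$R^*(\nu)=\inf_\psi\Big(R(\psi)-\int\psi\,d\nu\Big).$$
Replacing $a$ by $e^\psi a$ changes $\rho_n(f)$ to $\rho_n(e^{\psi(y_0)+\dots+\psi(y_{n-1})}f)$. So it adds $\int\psi\,d\mu_0$ to $\lambda(\mu)$. It also adds $\int\psi\,dm_0$ to $I(m)$ and $J(m)$.

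By compactness, the two functions
$$\nu\mapsto\max_{\mu_0=\nu}\lambda(\mu),\qquad\nu\mapsto\max_{m_0=\nu}J(m)$$
are concave and upper semicontinuous. If $\Phi$ is either of them, Theorem A and Part 1 give $R(\psi)=\max_\nu(\Phi(\nu)+\int\psi\,d\nu)$ for all $\psi$. By the Fenchel–Moreau theorem, both functions equal $R^*$. Part 1 applied to $e^\psi a$ also gives $J(m)\le I(m)\le R^*(m_0)$, and Part 2 follows.

**Part 3.** Under (H), the point $\tilde\varphi(z)$ is characterized by
$$z(Lb)=\tilde a(z)\,\tilde\varphi(z)(b)\qquad(b\in A).$$
This proves continuity. If $\tilde a(z)=0$, then $z\circ L=0$.

Let $\hat Z$ be the set of sequences $(z_j)_{j\ge0}$ in $Z$ with $z_j(Lb)=\tilde a(z_j)z_{j+1}(b)$ for all $j$ and $b$. It is compact and shift-invariant, and every point of $Z$ starts such a sequence. The continuous function
$$w_n=\prod_{j<n}\tilde a(z_j)=z_0(L^n1)$$
has maximum $\|L^n\|$ on $\hat Z$.

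Apply Theorem 2 and Lemma 3 to the seminorms $f\mapsto\sup w_n|f|$ on $C(\hat Z)$. They give
$$\ln r(L)=\max_{\hat m}\int\ln\tilde a(z_0)\,d\hat m$$
over invariant measures on $\hat Z$, with an ergodic maximizer. A measure with finite integral is carried by $\tilde\varphi$-orbits. Its first marginal is then $\tilde\varphi$-invariant, and ergodic if $\hat m$ is. Conversely, every $\tilde\varphi$-invariant measure lifts to $\hat Z$. This proves the formula for $r(L)$.

The space $\hat Z$ does not change when $a$ is replaced by $e^\psi a$. So the duality argument of Part 2 shows that the maximum over measures above $\nu$ is $R^*(\nu)$. For $\varphi$-invariant $\nu$, this is its Lyapunov exponent by Theorem A(4). ∎

## 6. Proof of Theorem C

**Step 1: path expansion.** Let $|\Gamma(x)|\le\beta$ for all $x$. By the description of closed ideals in $C(X)$, $\alpha(f)(x)=0$ exactly when $f$ vanishes on $\Gamma(x)$. If $b\in A$ vanishes on $\Gamma(x)$, then also $\alpha(b)(x)=0$, since $b=\lim_k\min(1,k\|b(\cdot)\|)\,b$.

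For $x'\in\Gamma(x)$ choose a continuous $0\le f\le1$ that equals $1$ at $x'$ and vanishes on the rest of $\Gamma(x)$. Then $\alpha_{xx'}(d)=\alpha(fd)(x)$ is a contractive endomorphism of $D$ with $\alpha_{xx'}(1)\ne0$, and
$$\alpha(b)(x)=\sum_{x'\in\Gamma(x)}\alpha_{xx'}(b(x')).$$
Thus $L_{xx'}d=a(x)\alpha_{xx'}(d)$.

Let $\Gamma_n(x)$ be the set of paths $y=(y_0,\dots,y_n)$ with $y_0=x$. Put
$$\alpha_y=\alpha_{y_0y_1}\cdots\alpha_{y_{n-1}y_n},\quad L_y=L_{y_0y_1}\cdots L_{y_{n-1}y_n},\quad P_y=\alpha_y(1),\quad W_y=L_y1.$$
Induction using (3) gives
$$\pi_n(f)(x)=\sum_{y\in\Gamma_n(x)}f(y)P_y,\qquad(a_n\pi_n(f))(x)=\sum_{y\in\Gamma_n(x)}f(y)W_y.\tag{8}$$
By Lemma 1, the $P_y$ with $y\in\Gamma_n(x)$ are idempotents with pairwise products zero, and
$$\Big\|\sum_y\zeta_yP_y\Big\|\le\max_y|\zeta_y|\qquad(\zeta_y\in\mathbb C).\tag{9}$$
Also $W_y=a_n(x)P_y$ and $L_yd=W_y\alpha_y(d)$, so $\|L_y\|=\|W_y\|$.

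Put $w_n(y)=\|W_y\|$ on paths and $w_n=0$ elsewhere in $X^{n+1}$. Multiplying (8) on the right by $P_y$ gives
$$|f(y)|\,w_n(y)\le\|(a_n\pi_n(f))(y_0)\|.\tag{10}$$
At any given $y$, equality holds for some $f$ with $f(y)=1$. Hence $w_n$ is upper semicontinuous. For $a=1$ it is the indicator of the set of paths, so that set is closed. By the Lusin–Novikov theorem, sums of Borel functions over $\Gamma_n(x)$ are Borel in $x$.

If $\mu$ is not carried by paths, choose $0\le g\in\mathcal C_1$ that vanishes on one-step paths and has $\int g\,d\mu>0$. Then $\rho_1(e^{tg})=\rho_1(1)$ for all $t$, so $\lambda(\mu)=-\infty$.

From now on $\mu$ is carried by paths. Inequality (10) gives $\Lambda_n(\mu)\ge\int\ln w_n\,d\mu$, so $\lambda(\mu)\ge\chi(\mu)$.

**Step 2: the upper bound.** Suppose that for some $q\in[1,\infty)$ and all $n,f,x$,
$$\|(a_n\pi_n(f))(x)\|^q\le\sum_{y\in\Gamma_n(x)}|f(y)|^qw_n(y)^q.\tag{11}$$
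By (8), this always holds for $q=1$. We show that $\lambda(\mu)\le\chi(\mu)+h(\mu)/q$.

Let $\kappa_n(y)$ be the conditional probability of $(y_1,\dots,y_n)$ given $y_0$, and put
$$E_n=\int\ln w_n\,d\mu-\frac1q\int\ln\kappa_n\,d\mu.$$
Then $E_n/n\to\chi(\mu)+h(\mu)/q$. For continuous real $g$ and $\varepsilon>0$, (4) and (11) give
$$\Lambda_n(\mu)\le\frac1q\int\ln\sum_{y\in\Gamma_n(x)}e^{qg(y)}(w_n(y)+\varepsilon)^q\,d\mu_0(x)-\int g\,d\mu.$$
This inequality is preserved under bounded pointwise limits of $g$. It therefore holds for all bounded Borel $g$ on $X^{n+1}$. Taking $e^g=(\kappa_n+\varepsilon)^{1/q}/(w_n+\varepsilon)$ gives
$$\Lambda_n(\mu)\le\frac1q\ln(1+\varepsilon\beta^n)+\int\ln(w_n+\varepsilon)\,d\mu-\frac1q\int\ln\kappa_n\,d\mu.$$
Letting $\varepsilon\downarrow0$ yields $\Lambda_n(\mu)\le E_n$. With $q=1$, this completes the first assertion of the theorem.

**Step 3: the geometry of $\ell^p$.** Now let $D=\mathcal B(\ell^p)$ and $1/p+1/q=1$. Fix $x$ and $n$, and put $P=\sum_{y\in\Gamma_n(x)}P_y$. We claim that
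$$\|P\xi\|^p=\sum_y\|P_y\xi\|^p\qquad(\xi\in\ell^p).\tag{12}$$

For $p=2$ this holds because contractive idempotents are orthogonal projections. For $p\ne2$ we use two classical facts. The range of a contractive projection on $\ell^p$ is isometric to some $\ell^p(S)$ [LT, Theorem 2.a.4]. Every surjective linear isometry of $\ell^p(S)$ is a permutation followed by a unimodular diagonal operator (Banach–Lamperti).

By (9), the operators $\sum_y\zeta_yP_y$ with $|\zeta_y|=1$ restrict to a norm-connected group of isometries of $P\ell^p\cong\ell^p(S)$. Isometries with different permutations are at distance at least $1$, so this group consists of diagonal operators. Hence the $P_y$ restrict to coordinate projections with disjoint supports. This proves (12).

For $v\in(\ell^p)^*$, the functional $v\circ W_y$ factors through the contraction $P_y$. So (8), (12) and the duality of $\ell^p$-sums give
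$$\|v\circ(a_n\pi_n(f))(x)\|^q=\sum_{y\in\Gamma_n(x)}|f(y)|^q\,\|v\circ W_y\|^q.\tag{13}$$
This implies (11), and hence $\lambda(\mu)\le\chi(\mu)+h(\mu)/q$.

Let $Q$ be the projection onto the first $N$ coordinates. Applying (13) to these $N$ coordinate functionals and using Minkowski's inequality, we also get
$$\Big(\sum_{y\in\Gamma_n(x)}|f(y)|^q\|QW_y\|^q\Big)^{1/q}\le N\rho_n(f).\tag{14}$$

**Step 4: the lower bound for compact weights.** Fix $n$ and a real $g\in\mathcal C_n$ with $\rho_n(e^g)\le1$. Put $g_k=\sum_{j<k}g\circ\sigma^{jn}$. By (S2), $\rho_{kn}(e^{g_k})\le1$.

For an $n$-step path $y$, define operators on $D$ by $B_y=e^{g(y)}L_y$ and $B_y'd=(1-Q)B_yd$. Then
$$\|B_y'\|\le e^{\|g\|_\infty}\,\|(1-Q)a(y_0)\|\,\|a\|^{n-1}.$$
The set $a(X)$ is a norm-compact set of compact operators, so $(1-Q)a(x)\to0$ uniformly as $N\to\infty$. Choose $N$ such that
$$\sum_{y\in\Gamma_n(x)}\|B_y'\|^q\le2^{-q}\quad\text{for all }x.$$

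Split a path with $kn$ steps into consecutive $n$-step paths $y^1,\dots,y^k$. Then
$$B_{y^1}\cdots B_{y^k}1=\sum_{j=0}^{k-1}B'_{y^1}\cdots B'_{y^j}\big(Q\,B_{y^{j+1}}\cdots B_{y^k}1\big)+B'_{y^1}\cdots B'_{y^k}1.$$
Take the $\ell^q$-norm over $\Gamma_{kn}(x)$. In the $j$-th term, sum first over the last $k-j$ blocks. By (14) this contributes at most $N$. Each of the first $j$ blocks then contributes a factor at most $1/2$. Therefore, for all $k$ and $x$,
$$\Big(\sum_{y\in\Gamma_{kn}(x)}e^{qg_k(y)}w_{kn}(y)^q\Big)^{1/q}\le N\sum_{j<k}2^{-j}+2^{-k}\le2N.$$

Jensen's inequality for the probability vectors $\kappa_{kn}$ now gives
$$E_{kn}+k\int g\,d\mu\le\ln(2N).$$
Divide by $kn$ and let $k\to\infty$ to get $\chi(\mu)+h(\mu)/q\le-\frac1n\int g\,d\mu$. Taking the infimum over $g$ and $n$ gives $\chi(\mu)+h(\mu)/q\le\lambda(\mu)$. The formula for $r(a\alpha)$ follows from Theorem A. ∎

## 7. Sharpness

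**Example 1: Lyapunov exponents alone do not suffice without (H).** Let $X=\{1,\dots,k\}$ with $k\ge2$. Write $\ell^p$ as the $\ell^p$-sum of $k$ copies of itself, with inclusions $V_i$ and coordinate maps $S_i$. Following [KL, Example 1.5], put
$$\alpha(b)(x)=\sum_iV_i\,b(i)\,S_i.$$
Every sequence is a path. For the constant weight $a=\sum_iM_iS_i$, we have $w_n(y)=\|M_{y_1}\cdots M_{y_n}\|$.

* If every $M_i$ is the projection onto the first coordinate, then $\chi\equiv0$, but $r(a\alpha)=k^{1-1/p}$ by Theorem C.
* If $M_i=V_i$, then $a=1$. Again $\chi\equiv0$, but now $r(a\alpha)=1$.

The two weights have the same $\Gamma$, $\chi$ and $h$. So compactness is needed in Theorem C, and no formula in $\chi$ and $h$ alone can replace $\lambda$ in Theorem A.

**Example 2: the projective space must be enlarged.** Let $D=\mathcal B(F)$ and assume (H), with $\alpha_x(d)=T_xdS_x$ for contractions satisfying $S_xT_x=1$. For a unit vector $v\in F^*$, put $\omega_v(d)=\|d^*v\|$. This maps $\mathbb P(F^*)$ injectively into $\mathcal N(D)$. Since $S_x^*$ is an isometry, with $w=T_x^*a(x)^*v$ we get
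$$\tilde a(x,\omega_v)=\|w\|,\qquad\tilde\varphi(x,\omega_v)=(\varphi x,\ \omega_{w/\|w\|}).$$
So the system in Theorem B(3) extends the linear extension of [KL].

Now let $X$ be a point, $\alpha=\mathrm{id}$, and let $a$ be the bilateral shift on $F=\ell^2(\mathbb Z)$. Then $r(a\alpha)=1$. If $m$ were an invariant measure on $\mathbb P(F^*)$, the numbers $\int|v_j|^2\,dm$, $j\in\mathbb Z$, would all be equal and would sum to $1$. This is impossible.

Thus Theorems 4.6, 5.4 and 5.10 of [KL], as stated, would give spectral radius $0$. The gap is that the norm of $F^*$ is not weak\* continuous. In $\mathcal N(D)$, the operator norm is a fixed point and gives the correct value.

**Example 3: contractivity is needed.** Fix $t>1$. Let $X=\mathbb N\cup\{\infty\}$, and let $D$ be the unitization of $c_0$ with the zero product. Let $\alpha_k$ multiply coordinate $\lfloor\sqrt k\rfloor$ by $t$, and fix the unit and the other coordinates. Then $\alpha_k\to\alpha_\infty=\mathrm{id}$ strongly. So $\alpha(b)(k)=\alpha_k(b(k+1))$ defines an endomorphism of norm $t$ satisfying (H).

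The function $\lfloor\sqrt k\rfloor$ is constant on arbitrarily long intervals, so $r(\alpha)=t$. On the other hand,
$$1\le\|\alpha_k\cdots\alpha_{k+n-1}\|\le t^{2\sqrt{k+n}+1}.$$
Hence the top Lyapunov exponent is $0$ at every point of $X$. The principle can therefore fail with $\|\alpha\|$ arbitrarily close to $1$.
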